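\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}^{\mathrm{s}}}
\newcommand{\Pns}{\mathcal{P}^{\mathrm{ns}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}_{\rm WP}^{g,n,\mathbf{L}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A short proof for the total mass of Brownian loop measure]
{A short proof of the large genus limit for the total mass of Brownian loop measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
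Hou and Wu showed that the expected non-peripheral mass of the Brownian loop
measure with killing rate $\kappa>0$ over $\cM_{g,n}(\bL)$ converges as
$g\to\infty$, provided that $|\bL|^2=o(g)$. We give a short proof under the same
hypotheses, and we correct the closed form of the limit. Non-simple closed
geodesics are sorted by the first simple loop they make, and a packing argument
bounds each class uniformly in the surface. This replaces both the counting
theorem for filling geodesics and the summation over subsurfaces of growing
complexity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Brownian loop measure goes back to Lawler, Schramm and Werner
\cite{LSW,LW04}. On a complete hyperbolic surface, the mass that it gives to the
free homotopy class of a closed geodesic was computed by Wang-Xue \cite{WaX}, and
by Lemonde-Wang \cite{LeW} when the motion is killed at a constant rate $\kappa$.
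Hou-Wu \cite{HW} studied the sum of these masses on random surfaces of large genus.

For $\bL=(L_1,\dots,L_n)\in\R_{\geq0}^n$, let $\cM_{g,n}(\bL)$ be the moduli space
of hyperbolic surfaces of genus $g$ with geodesic boundaries of lengths $L_i$,
where length zero stands for a cusp. Write $\E$ for the expectation under its
Weil-Petersson probability measure. Gluing a funnel to each boundary geodesic of
$X\in\cM_{g,n}(\bL)$ gives a complete surface $\bar X$. Let $\mu^\kappa_{\bar X}$
be its Brownian loop measure with killing rate $\kappa$. We write
$|\mu^\kappa_{\bar X}|$ for the mass of the \emph{non-peripheral} loops, those
that cannot be homotoped to a point, into a cusp or into a funnel.

Our purpose is to give a short proof of the main theorem of \cite{HW}.

\begin{theorem}\label{main}
Let $\kappa>0$ and $n\geq0$ be fixed, and put $s=\frac12+\sqrt{\frac14+\kappa}$.
If $\bL=\bL(g)\in\R^n_{\geq0}$ and $|\bL|^2=o(g)$, then
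\begin{equation}\label{limit}
\lim_{g\to\infty}\E\Big[|\mu^\kappa_{\bar X}|\Big]=\Lambda(s):=
\sum_{m=1}^\infty\sum_{j=0}^\infty\frac1m\log\frac{m^2(s+j)^2}{m^2(s+j)^2-1}.
\end{equation}
\end{theorem}

Expanding the logarithm gives
\[
\Lambda(s)=\sum_{r=1}^\infty\frac{\zeta(2r+1)\,\zeta(2r,s)}{r},
\qquad\text{where }\ \zeta(t,s)=\sum_{j=0}^\infty(s+j)^{-t}.
\]
As $s\to1^+$, the terms of \eqref{limit} with $(m,j)\neq(1,0)$ have a bounded sum.
Since $\kappa=s(s-1)$, it follows that $\Lambda(s)=\log\frac1\kappa+O(1)$ as
$\kappa\to0^+$. For surfaces of finite area, $|\mu^\kappa_X|=-\log Z_X(s)$ by
\cite[Theorem 1]{LeW}, so \eqref{limit} is also a statement about the Selberg zeta
function $Z_X$.

\begin{rem*}
The closed form printed in \cite[Theorem 1.1]{HW} is not equal to $\Lambda(s)$,
and has to be replaced by it. The difference comes from two slips in the
evaluation of one integral, which we locate at the end of Section~\ref{sec-s}.
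\end{rem*}

The limit comes from the simple closed geodesics, by a standard computation. The
difficulty is to show that the non-simple ones contribute nothing. In \cite{HW},
those of length $O(\log g)$ are sorted by the subsurface they fill. That argument
needs the counting theorem of Wu-Xue \cite[Theorem 4]{WuX} for filling geodesics,
together with volume sums over all embeddings of subsurfaces whose Euler
characteristic can be of order $\log g$. We use neither. They are replaced by the
following inequality, in which $\Ps(X)$ and $\Pns(X)$ are the sets of simple and of
non-simple non-peripheral oriented primitive closed geodesics.

\begin{theorem}\label{compare}
For each $s>1$ there is a constant $C_s$, depending only on $s$, such that for all
$g,n,\bL$ and all $X\in\cM_{g,n}(\bL)$,
\[
\sum_{\gamma\in\Pns(X)}e^{-s\ell_\gamma}\leq
C_s\Big(2n+\sum_{\alpha\in\Ps(X)}(1+\ell_\alpha)e^{-s\ell_\alpha}\Big).
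\]
\end{theorem}

The right-hand side has bounded expectation. We may therefore truncate at a length
that does not grow with $g$, after which it is enough to count systems of at most
four curves that cut $X$ in two.

The proof borrows several ideas. Packing balls around the orbit of a thick point is
the method behind Buser's bound \cite[Lemma 6.6.4]{Bus}, which has a factor $g$.
Following a geodesic until it closes a first simple loop, or until it traces a
graph of Euler characteristic $-1$, comes from Luo-Tan \cite[Section 3]{LT}, who
decompose the unit tangent bundle in both ways. Luo-Markovi\'c \cite{LM} bound the
number of nearly self-intersecting closed geodesics by the measure of a set of
loops, in a fixed closed hyperbolic manifold of dimension at least three. That a
short non-simple geodesic forces a short separating multi-curve was used by
Mirzakhani-Petri \cite[Section 4]{MP}, and Section~\ref{sec-s} follows the
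computations in \cite{MP,HW}. The step that we have not found in the literature is
the uniform bound of Lemma~\ref{packing}, which gives Theorem~\ref{compare}.

Two other results of \cite{HW} are not part of Theorem~\ref{main} and are not
reproved here: the rate $O(g^{-1+\eps})$ for the non-simple contribution, and the
asymptotics for simple geodesics when $\kappa=0$.

\subsection*{Notations.}
The length of a closed geodesic $\gamma$ is $\ell_\gamma$, and
$|\bL|^2=\sum L_i^2$. In every statement about $\E$, the number $n$ is fixed and
$|\bL|^2=o(g)$. The relation $f_1\prec f_2$ means that $f_1\leq Cf_2$ for all large
$g$, with $C$ independent of $g$.

\subsection*{Plan of the paper}
Section~\ref{sec-pre} lists the results that we quote. Section~\ref{sec-s} computes
the contribution of the simple geodesics. Section~\ref{sec-ns} treats the
non-simple ones and proves Theorems~\ref{main} and~\ref{compare}.

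\section{Preliminary}\label{sec-pre}

\subsection{The mass of a homotopy class}
Let $\cP(X)=\Ps(X)\sqcup\Pns(X)$, and let $s>1$ be as in Theorem~\ref{main}. Each
non-peripheral class is that of $\gamma^m$ for a unique $\gamma\in\cP(X)$ and
$m\geq1$. By \cite[Lemma 3.1]{LeW}, its mass is
$\frac1m e^{(1-s)m\ell_\gamma}/(e^{m\ell_\gamma}-1)$. Hence
\begin{equation}\label{mass}
|\mu^\kappa_{\bar X}|=\sum_{\gamma\in\cP(X)}F_s(\ell_\gamma),\qquad
F_s(x)=\sum_{m=1}^\infty\sum_{j=0}^\infty\frac1m e^{-m(s+j)x}.
\end{equation}

\subsection{Thick points}\label{sec-thick}
Write $\bar X=\Gamma\backslash\HH$. Call a point $p\in\HH$, and also its image in
$\bar X$, \emph{thick} if
\[
d(p,hp)\geq4\eps\quad\text{for all }h\in\Gamma\setminus\{1\}.
\]
By the Margulis lemma (see \cite[Chapter D]{BP}), we can fix a universal $\eps>0$
for which the remaining points of $\bar X$ form disjoint open annuli around simple
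closed geodesics and cusps. A primitive closed geodesic inside such an annulus is
its core. So every $\gamma\in\Pns(X)$ passes through a thick point, and in
particular $\ell_\gamma\geq4\eps$.

\subsection{The Weil-Petersson measure}
Let $V_{g,n}(\bL)$ be the volume of $\cM_{g,n}(\bL)$, and $V_{g,n}=V_{g,n}(0)$.

\begin{theorem}[{Mirzakhani \cite[Theorem 7.1]{Mir07}; see also
\cite[Theorem 2.2]{MP}}]\label{MIF}
Let $\mathcal O$ be the mapping class group orbit of an ordered $r$-tuple of
disjoint, non-peripheral, unoriented simple closed geodesics. For measurable
$f\geq0$,
\[
\E\Big[\sum_{\beta\in\mathcal O}\prod_{i=1}^rf(\ell_{\beta_i})\Big]
=\frac{C_{\mathcal O}}{V_{g,n}(\bL)}\int_{\R_+^r}V_{\mathcal O}(\bL,x)
\prod_{i=1}^rf(x_i)\,x_i\,dx_i .
\]
Here $V_{\mathcal O}(\bL,x)$ is the product of the volumes of the moduli spaces of
the pieces of the cut surface, both sides of the $i$-th curve having length $x_i$.
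The constant $C_{\mathcal O}$ lies in $(0,1]$, and it equals $\frac12$ for one
non-separating curve when $g\geq3$.
\end{theorem}

\subsection{Three volume bounds}
Put $w(x)=\frac{\sinh(x/2)}{x/2}$, with $w(0)=1$. By \cite[Lemma 22]{NWX}, for
$g\geq1$ and $x\in\R^n_{\geq0}$,
\begin{equation}\label{V1}
\Big(1-c_n\frac{|x|^2}{g}\Big)\prod_{i=1}^nw(x_i)\leq
\frac{V_{g,n}(x)}{V_{g,n}}\leq\prod_{i=1}^nw(x_i),
\end{equation}
where $c_n$ depends only on $n$. For $g=0$ we need only the upper bound, up to a
factor depending on $n$, and this holds because $V_{0,n}(x)$ is a polynomial
\cite[Theorem 1.1]{Mir07}. By \cite[Theorem 3.5 and Lemma 3.3]{Mir13}, for fixed
$n,n_1,n_2\geq0$,
\begin{gather}
\lim_{g\to\infty}\frac{V_{g-1,n+2}}{V_{g,n}}=1,\label{V2}\\
\sum_{g_1+g_2=g}V_{g_1,n_1+1}V_{g_2,n_2+1}\prec\frac{V_{g,n_1+n_2}}{g}.\label{V3}
\end{gather}
The sum is over pairs of surfaces of negative Euler characteristic.

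\section{The mass of $\mu^\kappa_{\bar X}$ carried by simple geodesics}\label{sec-s}

In this section we prove the following.

\begin{theorem}\label{simple}
For every $s>1$,
\[
\lim_{g\to\infty}\E\Big[\sum_{\alpha\in\Ps(X)}F_s(\ell_\alpha)\Big]=\Lambda(s).
\]
\end{theorem}

Let $\cS_r(X)$ be the set of ordered $r$-tuples of pairwise disjoint geodesics in
$\Ps(X)$ that cut $X$ into exactly two pieces. For measurable $f\geq0$, set
\[
\lambda(f)=\int_0^\infty f(x)\,w(x)^2x\,dx
=\int_0^\infty f(x)\,\frac{e^x-2+e^{-x}}{x}\,dx .
\]

\begin{lemma}\label{mean}
Suppose that $\lambda(f)<\infty$, and fix $r\geq1$. Then
\begin{gather}
\E\Big[\sum_{\beta\in\cS_r(X)}\prod_{i=1}^rf(\ell_{\beta_i})\Big]
\prec\frac{\lambda(f)^r}{g},\label{mean-sep}\\
\lim_{g\to\infty}\E\Big[\sum_{\alpha\in\Ps(X)}f(\ell_\alpha)\Big]=\lambda(f).
\label{mean-all}
\end{gather}
\end{lemma}

\begin{proof}
Since $|\bL|^2=o(g)$, \eqref{V1} gives
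\begin{equation}\label{VL}
V_{g,n}(\bL)=(1+o(1))\,V_{g,n}\prod_{i=1}^nw(L_i).
\end{equation}
Cutting along $\beta\in\cS_r(X)$ leaves $n+2r$ labelled boundary components. The
two pieces have types $(g_1,n_1+1)$ and $(g_2,n_2+1)$, where
\[
g_1+g_2=g-r+1,\qquad n_1+n_2=n+2r-2 .
\]
The orbit of $\beta$ is determined by $g_1$ and the set of labels on the first
piece, and there are at most $2^{n+2r}$ such sets. By Theorem~\ref{MIF},
\eqref{V1} and \eqref{VL}, the contribution of each orbit is
\[
\prec\lambda(f)^r\,\frac{V_{g_1,n_1+1}V_{g_2,n_2+1}}{V_{g,n}},
\]
with a constant depending only on $n$ and $r$. Sum over $g_1$ using \eqref{V3}. As
$V_{g-r+1,n+2r-2}\prec V_{g,n}$ by \eqref{V2}, we obtain \eqref{mean-sep}.

The case $r=1$ shows that separating geodesics do not affect \eqref{mean-all}. By
Theorem~\ref{MIF}, the non-separating ones, with their two orientations, contribute
\[
\int_0^\infty f(x)\,\frac{V_{g-1,n+2}(\bL,x,x)}{V_{g,n}(\bL)}\,x\,dx .
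\]
By \eqref{V1}, \eqref{V2} and \eqref{VL}, the ratio of volumes tends to $w(x)^2$
for each $x$, and it is at most $2w(x)^2$ for all $x$ once $g$ is large. Dominated
convergence gives \eqref{mean-all}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
For $t>1$, Frullani's integral gives $\lambda(e^{-tx})=\log\frac{t^2}{t^2-1}$.
Integrating the positive series $F_s$ term by term, we get
$\lambda(F_s)=\Lambda(s)<\infty$. Now apply \eqref{mean-all}.
\end{proof}

\begin{rem*}
With $k=1-s$, the limit is printed in \cite[Theorem 1.1]{HW} as
\[
c(k)=\log\frac{s^2}{s^2-1}+2S(k)-S(k+1)-S(k-1),
\]
where $S(z)=\sum_{j\geq2}\frac{z^j}{j}\big(\zeta(j+1)\zeta(j)-1\big)$. For
$-2<z<2$ we have $S''(z)=\sum m^{-1}(mq-z)^{-2}>0$, the sum being over positive
integers $m,q$ with $mq\geq2$. So for $0<\kappa<2$, convexity gives
\[
c(k)<\log\frac{s^2}{s^2-1}<\Lambda(s).
\]
For $\kappa>2$ the series $S(k-1)$ diverges. The discrepancy has two sources. In
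\cite[Proposition 3.6]{HW}, the factor $e^{kmx}$ of the mass formula is entered as
$e^{kx}$. Also, the $S$-terms in $c(k)$ have the opposite sign to those derived in
the remark after that proposition. With $e^{kmx}$ restored, the integral in that
proposition is $\lambda(F_s)=\Lambda(s)$.
\end{rem*}

\section{The mass of $\mu^\kappa_{\bar X}$ carried by non-simple geodesics}
\label{sec-ns}

Put $R_s(X)=\sum_{\gamma\in\Pns(X)}e^{-s\ell_\gamma}$. It remains to show the
following.

\begin{theorem}\label{nonsimple}
For every $s>1$, we have $\lim\limits_{g\to\infty}\E[R_s(X)]=0$.
\end{theorem}

We first deduce Theorem~\ref{main} from it.

\begin{proof}[Proof of Theorem~\ref{main}]
The function $e^{sx}F_s(x)$ is decreasing, and $\ell_\gamma\geq4\eps$ on $\Pns(X)$.
So the non-simple geodesics contribute at most $e^{4s\eps}F_s(4\eps)R_s(X)$ to
\eqref{mass}. Theorems~\ref{simple} and~\ref{nonsimple} now give \eqref{limit}.
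\end{proof}

\subsection{The first loop}
Parametrize each $\gamma\in\Pns(X)$ by arc length, with $\gamma(0)$ thick
(Section~\ref{sec-thick}). Since $\gamma$ is primitive, its self-intersections are
transverse and finite in number. Let $b>0$ be the first time at which $\gamma$
returns to a point it has visited, so that
\[
\gamma(b)=\gamma(a),\qquad 0\leq a<b<\ell_\gamma .
\]
Then $\gamma|_{[a,b]}$ is a simple closed curve. Being a geodesic loop, it is not
null-homotopic. We call its oriented free homotopy class the \emph{first loop} of
$\gamma$, and denote it by $\alpha(\gamma)$. It is either the class of an element
of $\Ps(X)$ or one of the $2n$ oriented simple peripheral classes. For a class
$\alpha$ around a cusp we set $\ell_\alpha=0$.

\begin{lemma}\label{packing}
For each $s>1$ there is a constant $C_s$, depending only on $s$, such that for
every $X$ and every such class $\alpha$,
\[
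\sum_{\gamma\in\Pns(X),\ \alpha(\gamma)=\alpha}e^{-s\ell_\gamma}
\leq C_s(1+\ell_\alpha)e^{-s\ell_\alpha}\leq C_s .
\]
\end{lemma}

\begin{proof}
Represent $\alpha$ by $A\in\Gamma$. Let $\Gamma$ act diagonally on
$\HH\times\HH\times\HH$, and consider the $\langle A\rangle$-invariant function
\[
\Phi(p,z,q)=d(p,z)+d(z,Az)+d(Az,q).
\]
For each $\gamma$ in the sum, choose a lift $\tilde\gamma$ with
$\tilde\gamma(b)=A\tilde\gamma(a)$. Put $p_\gamma=\tilde\gamma(0)$ and
$z_\gamma=\tilde\gamma(a)$. We have $\tilde\gamma(\ell_\gamma)=G_\gamma p_\gamma$
for an element $G_\gamma\in\Gamma$ representing $\gamma$. The points
$p_\gamma,z_\gamma,Az_\gamma,G_\gamma p_\gamma$ lie on $\tilde\gamma$ in this
order, so $\Phi(p_\gamma,z_\gamma,G_\gamma p_\gamma)=\ell_\gamma$. Writing $B(p)$
for the open ball of radius $\eps$ about $p$, we get
\[
\Phi\leq\ell_\gamma+6\eps\quad\text{on}\quad
Q_\gamma:=B(p_\gamma)\times B(z_\gamma)\times B(G_\gamma p_\gamma).
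\]

Suppose that $hQ_\gamma$ meets $Q_{\gamma'}$ for some $h\in\Gamma$. The first and
third factors give $d(hp_\gamma,p_{\gamma'})<2\eps$ and
$d(hG_\gamma p_\gamma,G_{\gamma'}p_{\gamma'})<2\eps$, whence
\[
d(hG_\gamma p_\gamma,\,G_{\gamma'}hp_\gamma)<4\eps .
\]
As $p_\gamma$ is thick, $hG_\gamma=G_{\gamma'}h$. Thus $G_\gamma$ and $G_{\gamma'}$
are conjugate, and $\gamma=\gamma'$. Then $d(hp_\gamma,p_\gamma)<2\eps$, which
forces $h=1$.

The sets $Q_\gamma$ therefore embed disjointly in
$\langle A\rangle\backslash(\HH\times\HH\times\HH)$. We integrate $e^{-s\Phi}$ over
this quotient, that is, over $\HH\times D\times\HH$, where $D$ is a fundamental
domain for $\langle A\rangle$ in $\HH$. The integrals in $p$ and in $q$ each equal
$2\pi\int_0^\infty e^{-st}\sinh t\,dt=\frac{2\pi}{s^2-1}$. If $v$ is the area of a
ball of radius $\eps$ and $dz$ is the hyperbolic area element, we obtain
\begin{equation}\label{pack}
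v^3e^{-6s\eps}\sum_{\alpha(\gamma)=\alpha}e^{-s\ell_\gamma}
\leq\Big(\frac{2\pi}{s^2-1}\Big)^2\int_De^{-s\,d(z,Az)}\,dz .
\end{equation}

To bound the last integral, write $\ell=\ell_\alpha$, $z=x+iy$ and
$\rho=d(z,Az)\geq\ell$. Then
\[
e^{-s\rho}\leq\frac{e^{-(s-1)\ell}}{\cosh^2(\rho/2)},\qquad
\cosh^2\frac\rho2=1+\frac{|z-Az|^2}{4\,\mathrm{Im}\,z\;\mathrm{Im}\,Az}.
\]
If $\ell>0$, we may take $Az=e^\ell z$ and $D=\{1\leq y<e^\ell\}$. With $u=x/y$,
\[
\int_D\frac{dz}{\cosh^2(\rho/2)}
=\ell\int_\R\frac{du}{\cosh^2(\ell/2)+u^2\sinh^2(\ell/2)}
=\frac{2\pi\ell}{\sinh\ell}.
\]
If $\ell=0$, we may take $Az=z\pm1$ and $D=\{0\leq x<1\}$, and the same integral is
$\int_0^\infty(y^2+\frac14)^{-1}dy=\pi$. In both cases it is at most
$4\pi(1+\ell)e^{-\ell}$. So the integral in \eqref{pack} is at most
$4\pi(1+\ell)e^{-s\ell}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
Sum Lemma~\ref{packing} over $\alpha\in\Ps(X)$ and over the $2n$ peripheral classes.
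\end{proof}

\subsection{The second loop}
Following $\gamma$ a little further shows that the first loop of a short geodesic
comes with a short separating multi-curve.

\begin{lemma}\label{second}
Let $g\geq2$ and $\gamma\in\Pns(X)$. For some $r\leq4$ there is $\beta\in\cS_r(X)$
with all $\ell_{\beta_i}\leq2\ell_\gamma$, such that $\beta_1=\alpha(\gamma)$ if
$\alpha(\gamma)$ is non-peripheral.
\end{lemma}

\begin{proof}
Let $c>b$ be the first time with $\gamma(c)\in\gamma([a,c))$. Then
$c\leq a+\ell_\gamma$. The graph $K=\gamma([a,c])$ is an interval with two
identifications, so $\chi(K)=-1$, and its length is at most $\ell_\gamma$.

The arc $\gamma|_{(a,c)}$ passes straight through each of the vertices $\gamma(b)$
and $\gamma(c)$, which may coincide. Hence every angle $\theta$ between consecutive
edges of $K$ is at most $\pi$. The exterior angles $\pi-\theta$ are thus
non-negative, and their total is
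\[
\sum_{\text{vertices }x}(\deg x-2)\pi=-2\pi\chi(K)=2\pi .
\]
By Gauss-Bonnet, the exterior angles of a hyperbolic disk with piecewise geodesic
boundary add up to more than $2\pi$. So if $N$ is a regular neighborhood of $K$, no
component of $\bar X\setminus N$ is a disk, and all these components have
$\chi\leq0$.

Since $\chi(\bar X)\leq-2<\chi(N)$, one component $Y$ has $\chi(Y)<0$. The surface
$\bar X\setminus Y$ is connected and has $\chi\leq\chi(N)=-1$. As both sides have
negative Euler characteristic, the curves of $\partial Y\subset\partial N$ are
non-peripheral and pairwise non-homotopic. Their geodesic representatives are
therefore simple and disjoint, and together they separate $X$. There are at most
three of them, because $\chi(N)=-1$. Each has length at most $2\ell_\gamma$,
because $\partial N$ runs along each edge of $K$ twice.

The loop $\gamma|_{[a,b]}$ is disjoint from $\partial Y$ and is shorter than
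$\gamma$. Begin a list with its geodesic representative if it is non-peripheral,
and with nothing otherwise. Append the geodesics of $\partial Y$ one at a time,
with any orientation and omitting a repeated curve, until the list disconnects $X$.
Each curve adds at most one piece, so we stop with exactly two.
\end{proof}

\subsection{End of the proof of Theorem~\ref{nonsimple}}

\begin{proof}[Proof of Theorem~\ref{nonsimple}]
Fix $\sigma\in(1,s)$. By Theorem~\ref{compare} and \eqref{mean-all},
\[
\limsup_{g\to\infty}\E[R_\sigma(X)]\leq
M:=C_\sigma\Big(2n+\lambda\big((1+x)e^{-\sigma x}\big)\Big)<\infty .
\]
Fix $T>0$, and let $N_T(X)$ be the number of tuples in
$\cS_1(X)\cup\dots\cup\cS_4(X)$ all of whose members have length at most $2T$.
Taking $f=\mathbf 1_{[0,2T]}$ in \eqref{mean-sep} gives $\E[N_T(X)]\prec1/g$.

Consider the geodesics $\gamma\in\Pns(X)$ with $\ell_\gamma\leq T$. By
Lemma~\ref{second}, there are none if $N_T(X)=0$, and they have at most $N_T(X)$
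distinct non-peripheral first loops. So they have at most $(2n+1)N_T(X)$ distinct
first loops in all. Apply Lemma~\ref{packing} to each of these loops. For the
geodesics with $\ell_\gamma>T$, use
$e^{-s\ell_\gamma}\leq e^{-(s-\sigma)T}e^{-\sigma\ell_\gamma}$. This gives
\[
R_s(X)\leq(2n+1)\,C_s\,N_T(X)+e^{-(s-\sigma)T}R_\sigma(X),
\]
an inequality that no longer involves the choice of base points. Hence
\[
\limsup_{g\to\infty}\E[R_s(X)]\leq Me^{-(s-\sigma)T}.
\]
Letting $T\to\infty$ finishes the proof.
\end{proof}

\end{document}
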